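\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\title[A short proof of the Weyl asymptotics]{A short proof of the Weyl asymptotics of the real transmission eigenvalues of a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl formula of Pham and Stefanov for the real interior transmission eigenvalues of a ball with a constant index of refraction. The count follows from the fact that the maxima and the minima of the modulus of a Wronskian alternate.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to count the real interior transmission eigenvalues (ITEs) of a homogeneous ball by means of the second derivative test. Let $\Omega\subset\R^n$ be a smooth bounded domain with index of refraction $m>0$. A number $\la\ne0$ is an ITE if the system
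\begin{equation}\label{ITP}
\begin{cases}
(\Delta+\la^2m)u=0,\quad (\Delta+\la^2)v=0 &\text{in $\Omega$},\\
u=v,\quad \partial_{\mathbf n}u=\partial_{\mathbf n}v &\text{on $\partial\Omega$}
\end{cases}
\end{equation}
has a non-trivial solution with $u,v\in H^2(\Omega)$.

This problem goes back to the work of Kirsch \cite{K} and of Colton and Monk \cite{CM} on inverse scattering. For general domains, Lakshtanov and Vainberg \cite{LV} proved a Weyl law in which the real ITEs are counted with signs. For a ball and a constant $m$, the asymptotics of their actual number is due to Pham and Stefanov \cite{PS}. After separating variables, they determine the order of each zero of a Bessel determinant, compare the slopes of two logarithmic derivatives where their graphs meet, and match the zeros with those intervals between poles which are nested in one another. Common poles need separate treatment. The same scheme was recently carried out for the Maxwell system by Jiang, Liu, Zhang and Zheng \cite{JLZZ}, who expand at each type of pole and then balance upward and downward crossings.

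As in \cite{PS}, the multiplicity of an ITE is the geometric one, i.e., the dimension of the space of solutions of \eqref{ITP}. We write $N(r)$ for the number of ITEs in $(0,r]$, and $N_1(r)$ for the number of Dirichlet eigenvalues of $-\Delta$ in $(0,r^2]$, both with multiplicities. For constant $m$, we set $\gamma=\sqrt m$. The Dirichlet counting function of $-\gamma^{-2}\Delta$ is then $N_\gamma(r)=N_1(\gamma r)$. The volume of the unit ball of $\R^n$ is denoted by $\omega_n$.

\begin{theorem}[Pham and Stefanov]\label{thm}
If $\Omega$ is the unit ball of $\R^n$, $n\ge2$, and $m\neq1$ is a positive constant, then, as $r\to\infty$,
\[
\begin{split}
N(r)&=|N_1(r)-N_\gamma(r)|+O(r^{n-1})\\
&=(2\pi)^{-n}\omega_n^2\,\big|1-m^{n/2}\big|\,r^n+O(r^{n-1}).
\end{split}
\]
\end{theorem}

In our proof, the whole analysis of the zeros described above is replaced by the single sign computation \eqref{key}. No poles appear, the orders of the zeros of the determinant are never needed, and the common zeros of the two Bessel functions cancel from the count.

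The principle that the zeros of a Wronskian count a difference of two spectra is not new. It is the basis of the oscillation theory of Gesztesy, Simon and Teschl \cite{GST}, see also \cite{KT}, which is built on Pr\"ufer angles. Proposition~\ref{count} below is a statement of that kind, and our contribution is the way it is proved. The closest argument known to us is that of P\'almai \cite{P}, who locates the extrema of a Wronskian of two cylinder functions at their zeros and deduces an interlacing criterion.

In Section~\ref{sec2}, we give the counting argument and illustrate it on the half line. Theorem~\ref{thm} is proved in Section~\ref{sec3}. As in \cite{PS}, its second line follows from the first one by the classical Weyl law \cite{S,PTL}
\begin{equation}\label{weyl}
N_1(r)=(2\pi)^{-n}\omega_n^2\,r^n+O(r^{n-1}).
\end{equation}
To keep the note self-contained, we verify \eqref{weyl} for the ball in Section~\ref{sec4}.

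\section{The counting argument and the half line case}\label{sec2}

\subsection{Zeros of a Wronskian}
Let $Z(h;r)$ be the number of distinct zeros of a function $h$ in $(0,r]$.

\begin{prop}\label{count}
Let $f$, $g$ and $w>0$ be smooth real functions on $(0,\infty)$, and set $W=w(f'g-fg')$. Assume that $f$ and $g$ are positive near $0$ and have simple zeros only, and that
\begin{equation}\label{W}
W(0+)=0,\qquad W'=c\,wfg
\end{equation}
with a constant $c>0$. Then, for every $r>0$,
\[
Z(g;r)-Z(f;r)-Z(W;r)\in\{0,1\}.
\]
\end{prop}

\begin{proof}
By \eqref{W}, $W'$ has finitely many zeros in each bounded interval. Hence $|W|$ is piecewise strictly monotone, and it increases at first because $W(0+)=0$. Its local maxima and minima on $(0,\infty)$ therefore alternate, beginning with a maximum.

Each zero of $W$ is a minimum of $|W|$. Any other extremum is a point where $W'=0$ and $W\ne0$. Since $f$ and $g$ have simple zeros, those are precisely the points where exactly one of $f$, $g$ vanishes. At such a point, $W''=c\,w(f'g+fg')$, so
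\begin{equation}\label{key}
WW''=c\,w^2\big[(f'g)^2-(fg')^2\big].
\end{equation}
This is positive if $f=0$, which gives a minimum of $|W|$, and negative if $g=0$, which gives a maximum.

Thus, if $f$ and $g$ have $k$ common zeros in $(0,r]$, that interval contains $Z(g;r)-k$ maxima and $Z(W;r)+Z(f;r)-k$ minima. By alternation, the first number exceeds the second by $0$ or $1$.
\end{proof}

\subsection{The ITEs on the half line}
To treat $m<1$ and $m>1$ together, we set from now on
\[
\alpha=\min(1,\gamma),\qquad \beta=\max(1,\gamma),\qquad c=\beta^2-\alpha^2>0.
\]
The model problem of \cite{PS} is \eqref{ITP} on $(0,1)$, with $u(0)=v(0)=0$ and with the Cauchy data matched at $x=1$. Let $f(\la)=\sin\alpha\la$ and $g(\la)=\sin\beta\la$. The two solutions are multiples of $f(\la x)$ and $g(\la x)$, so the positive ITEs are the positive zeros of $W=f'g-fg'$. Proposition~\ref{count} applies with $w=1$. Hence the number of ITEs in $(0,r]$ is $\lfloor\beta r/\pi\rfloor-\lfloor\alpha r/\pi\rfloor$ or one less, whether $\gamma$ is rational or not.

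\section{ITEs in the ball}\label{sec3}

\subsection{Separating the variables}
Let $\mu(l)$ be the dimension of the space of spherical harmonics of degree $l\ge0$ on $S^{n-1}$. Throughout, $\nu=l+n/2-1$. From $\sum_{l\le L}\mu(l)=\binom{L+n-1}{n-1}+\binom{L+n-2}{n-1}$, we get
\begin{equation}\label{M}
M(t):=\sum_{l:\ \nu<t}\mu(l)=\frac{2\,t^{n-1}}{(n-1)!}+O\big((1+t)^{n-2}\big),\qquad t\ge0.
\end{equation}
The Bessel function $J_\nu$ solves
\begin{equation}\label{bessel}
(tJ_\nu')'=(\nu^2/t-t)J_\nu .
\end{equation}
By its power series, $J_\nu(t)$ is positive and bounded for small $t>0$, and $tJ_\nu'(t)\to0$ as $t\to0+$. Its positive zeros are simple and larger than $\nu$, see \cite[\S15.21, \S15.3]{Wa}.

Write $\rho=|x|$, and expand a solution of $(\Delta+\kappa^2)u=0$ in $\Omega$, $\kappa>0$, in an orthonormal basis of spherical harmonics. Each coefficient of degree $l$ is bounded at $\rho=0$ and solves the radial equation, so it is a multiple of $\rho^{1-n/2}J_\nu(\kappa\rho)$. Conversely, each such term is a smooth solution. In particular,
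\begin{equation}\label{N1}
N_1(r)=\sum_{l\ge0}\mu(l)\,Z(J_\nu;r).
\end{equation}
Now set
\[
f_\nu(\la)=J_\nu(\alpha\la),\qquad g_\nu(\la)=J_\nu(\beta\la),\qquad W_\nu=\la\,(f_\nu'g_\nu-f_\nu g_\nu').
\]
The boundary conditions in \eqref{ITP} hold if and only if they hold for each harmonic. For one of degree $l$, they say that $Af_\nu(\la\rho)-Bg_\nu(\la\rho)$ and its $\rho$-derivative vanish at $\rho=1$, where $A$ and $B$ are the two free constants; the common factor $\rho^{1-n/2}$ does not affect this. For $\la>0$, this is a linear system for $(A,B)$ with determinant $W_\nu(\la)$. Its matrix is non-zero because the zeros of $J_\nu$ are simple. Its kernel is therefore one-dimensional if $W_\nu(\la)=0$, and trivial otherwise. Hence
\begin{equation}\label{N}
N(r)=\sum_{l\ge0}\mu(l)\,Z(W_\nu;r),
\end{equation}
where the sum is finite, as we will see next.

\subsection{Counting the ITEs: proof of Theorem~\ref{thm}}
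We have $W_\nu(0+)=0$, and \eqref{bessel} gives Lommel's identity
\[
W_\nu'=(\la f_\nu')'g_\nu-f_\nu(\la g_\nu')'=c\,\la f_\nu g_\nu .
\]
By Proposition~\ref{count} with $w=\la$,
\[
Z(J_\nu;\beta r)=Z(J_\nu;\alpha r)+Z(W_\nu;r)+\varepsilon_\nu(r),\qquad \varepsilon_\nu(r)\in\{0,1\}.
\]
For $\nu\ge\beta r$, the left-hand side vanishes, and then so does each term on the right. Multiply by $\mu(l)$ and sum over $l$. By \eqref{N1} and \eqref{N}, for every $r>0$,
\[
0\le N_1(\beta r)-N_1(\alpha r)-N(r)\le M(\beta r).
\]
Here $N_1(\beta r)-N_1(\alpha r)=|N_1(r)-N_\gamma(r)|$, and $M(\beta r)=O(r^{n-1})$ by \eqref{M}. This is the first equality in the theorem, and \eqref{weyl} turns it into the second one. \qed

\section{The Dirichlet eigenvalues of the ball}\label{sec4}

We verify \eqref{weyl} here by the standard Liouville--Green approximation \cite[Ch.~6]{O}, written in terms of a Pr\"ufer angle. We claim no novelty for this section; see \cite{FLPS,G} for finer results based on the same phase integral.

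\subsection{Counting the zeros of $J_\nu$}
We first show that, uniformly in $\nu$ and $r>\nu$,
\begin{equation}\label{ZJ}
Z(J_\nu;r)=\frac1\pi\int_\nu^r\sqrt{1-\nu^2/t^2}\dd t+O(1).
\end{equation}
For $\nu=0$, this holds because the $k$-th zero of $J_0$ is $k\pi+O(1)$, see \cite[Ch.~XV]{Wa}. Otherwise, $\nu\ge1/2$. For $s\ge\log\nu$, put
\[
y(s)=J_\nu(e^s),\qquad p(s)=\sqrt{e^{2s}-\nu^2}.
\]
Then $y''+p^2y=0$, and we have to compare the number of zeros of $y$ in $(\log\nu,\log r]$ with the integral of $p/\pi$ over that interval.

Define $s_0$ by $p(s_0)=\nu^{2/3}$. The interval $[\log\nu,s_0]$ has length at most $\frac12\nu^{-2/3}$, and $p\le\nu^{2/3}$ on it. So it contributes at most $1/2$ to $\int p$ and, by Sturm's comparison theorem, at most one zero.

For $s\ge s_0$, let
\[
a=\frac{p'}{2p}=\frac12+\frac{\nu^2}{2p^2},\qquad z=y'+(a+\ii p)y.
\]
Since $z$ never vanishes, it has a smooth argument $\theta$, and $py=|z|\sin\theta$. Differentiating, we get $z'=(a+\ii p)z-(a^2-a')y$. Therefore,
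\[
\theta'=\operatorname{Im}\frac{z'}{z}=p+q\sin^2\theta,\qquad
q:=\frac{a^2-a'}{p}=\Big(\frac1{4p^2}+\frac{5\nu^2}{4p^4}\Big)p'.
\]
Here $q>0$ and $\int_{s_0}^\infty q\dd s=\frac14\nu^{-2/3}+\frac5{12}<1$. Thus $\theta$ is strictly increasing, and $\theta(s)-\theta(s_0)$ differs from $\int_{s_0}^sp$ by less than $1$. The zeros of $y$ are the points where $\theta$ is a multiple of $\pi$, and \eqref{ZJ} follows.

\subsection{Summing over $l$}
The set of $\xi\in(0,1)$ with $\nu<t\sqrt{1-\xi^2}$ has length $\sqrt{1-\nu^2/t^2}$ if $t>\nu$, and is empty otherwise. Hence \eqref{N1}, \eqref{ZJ} and \eqref{M} give
\[
\begin{split}
N_1(r)&=\frac1\pi\int_0^r\!\!\int_0^1M\big(t\sqrt{1-\xi^2}\,\big)\dd\xi\dd t+O(M(r))\\
&=\frac{r^n}{\pi\,n!}\int_{-1}^1(1-\xi^2)^{(n-1)/2}\dd\xi+O(r^{n-1}).
\end{split}
\]
Slicing the unit ball shows that the last integral is $\omega_n/\omega_{n-1}$. Finally, $n!\,\omega_n\omega_{n-1}=2^n\pi^{n-1}$, by induction from $n\omega_n=2\pi\omega_{n-2}$. This proves \eqref{weyl}.

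\end{document}
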